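\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbf R}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\mmr}{\mathsf R^*}
\newcommand{\J}{\mathsf J}
\newcommand{\di}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
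\numberwithin{equation}{section}

\title{Universal coding, Gumbel widths, and Hellinger complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to universal constant factors, the minimax regret of sequential probability assignment against an arbitrary class of product distributions. The alphabets are arbitrary, the coordinates need not be identically distributed, and the densities may be unbounded or vanish. The regret is comparable to the best trade-off between the Hellinger entropy of the class and the local widths of a canonical process, which is a sum of independent Gumbel variables. This extends to all product models a formula that Mourtada proved for Gaussian ones. The main step is a dimension-free converse to the Hazan--Jaakkola bound on partition functions. We then prove a majorizing measure theorem for the regret: it splits into a generic chaining functional and a term in which no cancellation occurs. When probabilities are bounded below, this gives a purely geometric formula. Finally, we show that pairwise divergences within the class cannot determine the regret in general.
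\end{abstract}

\tableofcontents

\section{Introduction}

This article is about the price of not knowing the source in data compression or, equivalently, in prediction under logarithmic loss. For Gaussian models, Mourtada~\cite{Mou25} showed that this price is governed by two geometric quantities, one global and one local. We show that the same description holds for every model with independent observations, once the Gaussian process that measures local complexity is replaced by a suitable max-stable process.

\paragraph{Sequential prediction and minimax regret.}
Let $\Y_1,\dots,\Y_n$ be standard Borel spaces with $\sigma$-finite measures $\mu_1,\dots,\mu_n$. A forecaster sees $y_1,\dots,y_n$ one at a time and announces a density for each observation before it arrives. In effect, the forecaster chooses a joint density $q$ and pays $-\log q(y)$. This loss is compared with that of the best density, in hindsight, in a \emph{model} $\cP$. By a result of Shtarkov~\cite{Sht87}, the smallest excess loss that can be guaranteed on all sequences is
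\begin{equation}\label{eq:shtarkov}
\mmr(\cP)=\inf_q\,\sup_y\,\sup_{p\in\cP}\log\frac{p(y)}{q(y)}=\log\int\sup_{p\in\cP}p .
\end{equation}
This is the \emph{minimax regret}; see~\cite[Chapter~9]{CL06} for background. Formula~\eqref{eq:shtarkov} holds for countable models. In general we follow~\cite[Remark~2.1]{Mou25} and define $\mmr(\cP)$ as the supremum of the regrets of finite submodels.

\paragraph{Product models.}
We call $\cP$ a \emph{product model} if each of its elements has the form $p(y)=p_1(y_1)\cdots p_n(y_n)$, where the $p_i$ are probability densities. There is no restriction on how the factors are linked to each other. This covers all classes of memoryless sources, all classes of static experts, and regression with a known design under any type of response. The integral in~\eqref{eq:shtarkov} is exact but can rarely be evaluated. Since the work of Opper and Haussler~\cite{OH99}, the aim has therefore been to answer the following question.
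\begin{quote}
\emph{Which features of a product model determine the order of magnitude of its regret?}
\end{quote}
For the Gaussian model with mean in $A\subset\R^n$, the answer of~\cite[Theorem~4.2]{Mou25} is
\begin{equation}\label{eq:gaussian}
\mmr\asymp\inf_{r>0}\Big\{\log N(A,r)+\sup_{\theta\in A}w_{\mathrm{Gauss}}\big(A\cap B(\theta,r)\big)\Big\},
\end{equation}
where $N(A,r)$ is a Euclidean covering number and $w_{\mathrm{Gauss}}$ is the Gaussian width. Two obstacles appear outside this case. Likelihood ratios may be arbitrarily heavy-tailed. Moreover, the regret may come from sequences that are atypical under every element of the model, so that neither the redundancy nor the usual log-likelihood process detects it (Remark~\ref{rem:corr}).

\paragraph{Summary of contributions.}
We describe the results for finite alphabets; the general definitions are in Section~\ref{sec:width}. Attach an independent centered Gumbel variable $g_{i,x}$ to each time $i$ and each symbol $x\in\Y_i$, and set
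\[
G_i(p_i)=\max_{x\in\Y_i}\big\{\log p_i(x)+g_{i,x}\big\},\qquad G(p)=\sum_{i=1}^nG_i(p_i),\qquad w(A)=\E\sup_{p\in A}G(p).
\]
Each $G_i(p_i)$ is again a centered Gumbel variable. We call $w(A)$ the \emph{Gumbel width} of $A$. The relevant metric is the coordinatewise Hellinger distance
\[
d(p,q)^2=\sum_{i=1}^nh^2(p_i,q_i),\qquad h^2(u,v)=\int(\sqrt u-\sqrt v)^2\,\di\mu_i .
\]
Our first result says that on a Hellinger ball, the regret and the Gumbel width agree up to a constant factor and the squared radius.

\begin{theorem}[see Theorem~\ref{thm:sandwich}]
If $A$ is a product model contained in a ball of radius $r$ for $d$, then
\[
\frac{w(A)}4-\frac{r^2}2\leq\mmr(A)\leq w(A).
\]
\end{theorem}

The upper bound is due, in essence, to Hazan and Jaakkola~\cite{HJ12}. Our contribution is the lower bound. It leads to the following answer to the question above, in which covering numbers and balls refer to $d$.

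\begin{theorem}[see Theorem~\ref{thm:main}]
For every product model $\cP$,
\[
\mmr(\cP)\asymp\inf_{r>0}\Big\{\log N(\cP,r)+\sup_{q\in\cP}w\big(\cP\cap B(q,r)\big)\Big\}.
\]
\end{theorem}

The two sides are within a factor $22$ of each other, whatever the alphabets and the horizon. The process $G$ is a sum of independent centered terms, with sub-exponential increments whose variance is at most $4d^2$. Thus the heavy tails of likelihood ratios have disappeared, and the usual tools for empirical processes apply. The Gaussian width is recovered as a limit (Section~\ref{sec:gaussian}). One consequence is that the regret is $o(n)$ if and only if $G$ satisfies a one-sided uniform law of large numbers (Corollary~\ref{cor:lln}).

Our third result identifies what chaining can and cannot explain. Let $\gamma^*$ be the truncated generic chaining functional for the Hellinger distance and the uniform distance between log-densities (Definition~\ref{def:gamma}).

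\begin{theorem}[see Theorem~\ref{thm:chaining}]
For every finite product model $\cP$,
\[
1+\mmr(\cP)\asymp\inf_{p\mapsto p'}\Big\{\gamma^*\big(\{p':p\in\cP\}\big)+\E\max_{p\in\cP}\sum_{i=1}^n\big(G_i(p_i)-G_i(p'_i)\big)^+\Big\},
\]
where the infimum is over all maps from $\cP$ to the set of product densities.
\end{theorem}

The last term is a supremum of sums of nonnegative variables. So all the cancellation that occurs in the problem is captured by chaining. If the probabilities in the model are bounded below by a constant, the last term may be replaced by the smallest $s$ such that $p\leq e^sp'$ for all $p$, and the formula contains no expectation (Corollary~\ref{cor:geometric}). In general one cannot hope for a formula that uses only the distances between elements of the model (Proposition~\ref{prop:pairwise}).

\paragraph{Organization.}
Section~\ref{sec:width} introduces the Gumbel process and compares its width with the regret. Section~\ref{sec:char} contains the two characterizations and the limits of pairwise descriptions. Examples are treated in Section~\ref{sec:examples}. The proof of the chaining characterization occupies Section~\ref{sec:proof}.

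\paragraph{Related work.}
The closest result is~\eqref{eq:gaussian}, together with its generic chaining form~\cite[Corollary~4.1]{Mou25}. We follow its outline: a mixture over balls, and two opposite inequalities on each ball. In~\cite{Mou25} these two inequalities come from the theory of the Wills functional~\cite{McM91,AHY21}. Further developments in the Gaussian setting are in~\cite{PZ26,Mou26}.

For non-Gaussian models, chaining bounds based on uniform covers of the log-densities were obtained in~\cite{OH99,CL01} and refined in~\cite{RS15,BFR20}. Jia, Polyanskiy and Rakhlin~\cite{JPR25} use covers of the square roots of the densities on finite alphabets. For binary outcomes with adversarial side information, their upper and lower bounds match up to logarithmic factors when the entropy grows polynomially with exponent at most $2$. These works do not give matching bounds for each given class. On the other hand, several of them allow experts that depend on past outcomes, or adaptively chosen side information. We do not treat these situations. Lower bounds in terms of Hellinger entropy, such as Lemma~\ref{lem:entropy} below, go back to Haussler and Opper~\cite{HO97}.

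The process $G_i$ is a standard object. It is the logarithm of de Haan's representation of max-stable processes~\cite{dH84}, and is used for sampling in~\cite{MTM14}. Hazan and Jaakkola~\cite{HJ12} bound any partition function by an expected maximum under coordinatewise Gumbel perturbations. They also give a lower bound, whose correction term is proportional to $n$ for such perturbations. For deterministic binary experts, both sides of Theorem~\ref{thm:sandwich} are close to the results of Barvinok and Samorodnitsky~\cite{BS07} on counting by random weights.

Theorem~\ref{thm:chaining} is modelled on the decomposition theorems of Bednorz and Martynek~\cite{BM22} and Talagrand~\cite{Tal21}. We borrow their strategy: apply the Bernoulli theorem~\cite{BL14} conditionally, average, and stop the resulting chains at their first large jump. We use a rate-distortion form of majorizing measures, taken from Liu~\cite{Liu25} and Liu and Zadik~\cite{LZ26}. The known decomposition theorems concern symmetrized processes and do not apply directly to $G$ (Remark~\ref{rem:onesided}).

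\paragraph{Notation.}
We write $a^+=\max(a,0)$ and $a^-=\max(-a,0)$. The notation $f\lesssim g$ means $f\leq Cg$ for a universal constant $C$, and $f\asymp g$ means $f\lesssim g\lesssim f$. Reference measures are omitted from integrals. In likelihood ratios we set $0/0=1$. The ball $B(q,r)$ is the closed ball for $d$, and $N(\cP,r)$ is the least number of such balls, centered in $\cP$, that cover $\cP$. All models are nonempty.

\section{Minimax regret and Gumbel width}\label{sec:width}

We first define the Gumbel process on a general alphabet and study its increments. We then compare its expected supremum with the regret.

\subsection{The Gumbel process}

Consider one alphabet $(\Y,\mu)$. Let $\Pi$ be a Poisson point process on $\Y\times(0,\infty)$ with intensity $\mu(\di x)\,\di t$, and let $\kappa$ be Euler's constant. For $u\geq0$ with $0<\int u<\infty$, put
\[
G(u)=\sup_{(x,t)\in\Pi}\log\frac{u(x)}t-\kappa .
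\]
The map $(x,t)\mapsto(x,t/u(x))$ sends the points of $\Pi$ with $u(x)>0$ to a Poisson process with intensity $u(x)\mu(\di x)\,\di t$. Hence the supremum is almost surely attained at a unique point, and the first coordinate of this point has density $u/\int u$. Also, $G(u)-\log\int u$ is a centered Gumbel variable. For $c>0$ we have
\begin{equation}\label{eq:rules}
\E G(u)=\log\int u,\qquad G(cu)=G(u)+\log c,\qquad G(\max(u,v))=\max(G(u),G(v)).
\end{equation}
In particular, $G$ is nondecreasing in $u$. On a finite alphabet, only the lowest point above each symbol matters, and we recover the definition given in the introduction.

\begin{lemma}\label{lem:incr}
Let $p,q$ be probability densities on $\Y$. Put $D=G(p)-G(q)$ and $\ell=\log(p/q)$. Then:
\begin{enumerate}
\item[(a)] $|D|\leq\|\ell\|_\infty$ almost surely, and $\E D^+=\E D^-=\log\int\max(p,q)\leq\|p-q\|_1$;
\item[(b)] $\E D^2\leq4h^2(p,q)$, and $\E e^{\lambda D}\leq1+2\lambda^2h^2(p,q)$ for $|\lambda|\leq1/2$;
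\item[(c)] for $0<s\leq1$, one has $\E\min(1,D^2/s^2)\geq\frac14\int\max(p,q)\min(1,\ell^2/s^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from~\eqref{eq:rules}, since $D^+=G(\max(p,q))-G(q)$. For $t\geq0$, the event $\{D>t\}$ occurs exactly when the point at which $G(\max(p,e^tq))$ is attained satisfies $p(x)>e^tq(x)$. Therefore
\begin{equation}\label{eq:tail}
\P(D>t)=\frac{\int_{\{\ell>t\}}p}{\int\max(p,e^tq)},
\end{equation}
and the denominator lies between $e^t$ and $1+e^t$.

Let $0<\lambda\leq1/2$ and $\psi(t)=e^{\lambda t}-1-\lambda t$. By convexity, $\psi'(t)\leq2\lambda^2(e^{t/2}-1)$ for $t\geq0$. So~\eqref{eq:tail} gives
\[
\E\psi(D^+)=\int_0^\infty\psi'(t)\,\P(D>t)\,\di t\leq2\lambda^2\int p\int_0^{\ell^+}(e^{-t/2}-e^{-t})\,\di t=2\lambda^2\int_{\{p>q\}}(\sqrt p-\sqrt q)^2 .
\]
Exchanging $p$ and $q$ and adding, we get $\E\psi(|D|)\leq2\lambda^2h^2(p,q)$. This implies (b), because $\E D=0$, $\psi(|D|)\geq\lambda^2D^2/2$ and $\psi(\pm D)\leq\psi(|D|)$.

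For $t\leq1$, formula~\eqref{eq:tail} and its symmetric version give $\P(|D|>t)\geq\frac14\int_{\{|\ell|>t\}}\max(p,q)$. Integrating against $2t\,\di t/s^2$ on $[0,s]$ proves (c).
\end{proof}

\subsection{Two inequalities between regret and width}

Let $G_1,\dots,G_n$ be independent Gumbel processes on $\Y_1,\dots,\Y_n$. For a product density $p$, write $G(p)=\sum_iG_i(p_i)$.

\begin{definition}[Gumbel width]
The \emph{Gumbel width} of a finite product model $A$ is $w(A)=\E\max_{p\in A}G(p)$. For an infinite model, it is the supremum of the widths of the finite submodels.
\end{definition}

\begin{theorem}[Regret and Gumbel width]\label{thm:sandwich}
Let $A$ be a product model and $q$ a product density. Then $\mmr(A)\leq w(A)$. Conversely, if $A$ is finite,
\begin{equation}\label{eq:exp}
\E\max_{p\in A}\exp\Big(\frac{G(p)-G(q)}4-\frac{d(p,q)^2}2\Big)\leq e^{\mmr(A)} .
\end{equation}
In particular, any $A\subset B(q,r)$ satisfies $w(A)\leq4\mmr(A)+2r^2$.
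\end{theorem}

For $n=1$, the rules~\eqref{eq:rules} show that $w(A)=\mmr(A)$. Nothing simpler can be expected there, since every model is a product model with $n=1$. The point of the theorem is that the comparison does not deteriorate with $n$.

We derive~\eqref{eq:exp} from a one-dimensional inequality. It allows arbitrary weights, and can therefore be iterated.

\begin{lemma}\label{lem:onestep}
Let $(p^\theta)$ be a finite family of probability densities on $\Y$, let $q$ be a probability density, and let $a_\theta\geq0$. Then
\[
\E\max_\theta a_\theta\exp\Big(\frac{G(p^\theta)-G(q)}4-\frac{h^2(p^\theta,q)}2\Big)\leq\int\max_\theta a_\theta p^\theta .
\]
\end{lemma}

\begin{proof}
Put $b_\theta=a_\theta e^{-h^2(p^\theta,q)/2}$. By homogeneity, we may assume that $\max_\theta b_\theta=1$. Let $\theta_0$ attain this maximum, and set
\[
p^0=p^{\theta_0},\qquad\eta=h^2(p^0,q),\qquad u=\max_\theta b_\theta p^\theta\geq p^0,\qquad Z=\int u\geq1 .
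\]
The right-hand side of the lemma is at least $Z$, because $a_\theta\geq b_\theta$. It is also at least $a_{\theta_0}=e^{\eta/2}$.

Since $b_\theta\leq b_\theta^{1/4}$ and $b_\theta p^\theta\leq u$, we have $b_\theta e^{G(p^\theta)/4}\leq e^{G(u)/4}=Z^{1/4}e^{G(u/Z)/4}$. By Lemma~\ref{lem:incr}(b), the left-hand side is thus at most $Z^{1/4}\exp(h^2(u/Z,q)/8)$. Now $u\geq p^0$ implies
\[
h^2(u/Z,p^0)=2-2Z^{-1/2}\int\sqrt{up^0}\leq2(1-Z^{-1/2})\leq\log Z,
\]
so that $h^2(u/Z,q)\leq2\log Z+2\eta$. The left-hand side is therefore at most $(Ze^{\eta/2})^{1/2}\leq\max(Z,e^{\eta/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sandwich}]
We may assume that $A$ is finite. For the upper bound we adapt the argument of~\cite{HJ12} to general alphabets. We show by induction on $n$ that, for weights $a_p\geq0$ that are not all zero,
\[
\log\int\max_pa_p\,p\leq\E\max_p\{\log a_p+G(p)\}.
\]
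For $n=1$ this is an equality. In general, let $F(x)$ be the integral of $\max_pa_p\,p(x,y_2,\dots,y_n)$ over $y_2,\dots,y_n$. Let $\E'$ denote the expectation over $G_2,\dots,G_n$. By~\eqref{eq:rules} and the induction hypothesis,
\[
\log\int F=\E G_1(F)\leq\E\sup_{(x,t)\in\Pi_1}\E'\max_p\Big\{\log a_p+\log\frac{p_1(x)}t-\kappa+\sum_{i\geq2}G_i(p_i)\Big\}.
\]
Moving $\E'$ outside the supremum completes the induction.

To prove~\eqref{eq:exp}, let $\Lambda_i(p)=\exp\big(\frac14(G_i(p_i)-G_i(q_i))-\frac12h^2(p_i,q_i)\big)$, and define for $0\leq j\leq n$
\[
S_j=\E\int\max_{p\in A}\ \prod_{i\leq j}p_i(y_i)\prod_{i>j}\Lambda_i(p)\ \mu_1(\di y_1)\cdots\mu_j(\di y_j).
\]
Apply Lemma~\ref{lem:onestep} to coordinate $j$, with $y_1,\dots,y_{j-1}$ and $G_{j+1},\dots,G_n$ fixed. This gives $S_{j-1}\leq S_j$. Hence $S_0\leq S_n$, which is~\eqref{eq:exp}. The last claim follows from Jensen's inequality, since $\E G(q)=0$.
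\end{proof}

\section{Sharp characterizations of the minimax regret}\label{sec:char}

\subsection{Local widths and covering numbers}

For a product model $\cP$ and $r>0$, define the \emph{local Gumbel width}
\[
w_\cP(r)=\sup_{q\in\cP}w\big(\cP\cap B(q,r)\big).
\]

\begin{theorem}[Characterization of the minimax regret]\label{thm:main}
For every product model $\cP$,
\[
\frac1{22}\inf_{r>0}\big\{\log N(\cP,r)+w_\cP(r)\big\}\leq\mmr(\cP)\leq\inf_{r>0}\big\{\log N(\cP,r)+w_\cP(r)\big\}.
\]
If $\mmr(\cP)$ is finite, every radius with $r^2>6\mmr(\cP)$ satisfies $\log N(\cP,r)+w_\cP(r)\leq4\mmr(\cP)+3r^2$.
\end{theorem}

There is no additive constant, so the estimate is sharp even for models with very small regret. In view of Theorem~\ref{thm:sandwich}, it remains to control the covering numbers.

\begin{lemma}\label{lem:entropy}
If $r^2>6\mmr(\cP)$, then $\log N(\cP,r)<r^2$.
\end{lemma}

\begin{proof}
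A maximal $r$-separated subset of $\cP$ is an $r$-cover. So it suffices to show that $\mmr(\cP)\geq r^2/6$ whenever $\cP$ contains $M\geq e^{r^2}$ densities $p^1,\dots,p^M$ at mutual distance more than $r$. Note that $M\geq2$. Put $z=e^{-r^2/2}$. For $j\neq k$,
\[
\int\sqrt{p^jp^k}=\prod_i\Big(1-\frac{h^2(p^j_i,p^k_i)}2\Big)\leq z .
\]
A maximum is at least a weighted average. Using this, and then Jensen's inequality under each $p^j$, we obtain
\[
e^{\mmr(\cP)}\geq\sum_j\int p^j\frac{\sqrt{p^j}}{\sum_k\sqrt{p^k}}\geq\sum_j\frac1{\sum_k\int\sqrt{p^jp^k}}\geq\frac M{1+(M-1)z}.
\]
Thus $e^{-\mmr(\cP)}\leq z+(1-z)\min(z^2,1/2)$. If $z^2\leq1/2$, this is at most $5z/4\leq z^{1/3}$. If $z^2\geq1/2$, it equals $(1+z)/2$. This is again at most $\zeta=z^{1/3}$, because $\zeta^3-2\zeta+1=(\zeta-1)(\zeta^2+\zeta-1)\leq0$. In both cases $\mmr(\cP)\geq r^2/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
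By~\eqref{eq:shtarkov}, the quantity $e^{\mmr}$ is subadditive under unions. With Theorem~\ref{thm:sandwich}, this gives
\begin{equation}\label{eq:mixture}
\mmr(A_1\cup\dots\cup A_N)\leq\log N+\max_jw(A_j),
\end{equation}
and the upper bound follows. Now let $r^2>6\mmr(\cP)$. Lemma~\ref{lem:entropy} gives $\log N(\cP,r)<r^2$, and Theorem~\ref{thm:sandwich} gives $w_\cP(r)\leq4\mmr(\cP)+2r^2$. Letting $r^2$ decrease to $6\mmr(\cP)$ proves the lower bound.
\end{proof}

We record a variant for later use. Let $\cP$ be finite and $r^2>6\mmr(\cP)$. By Lemma~\ref{lem:entropy}, there is a map $c:\cP\to\cP$ that takes at most $e^{r^2}$ values and satisfies $d(p,c(p))\leq r$. Sum~\eqref{eq:exp} over the fibers of $c$ and apply Jensen's inequality. This yields
\begin{equation}\label{eq:centers}
\E\max_{p\in\cP}\big\{G(p)-G(c(p))\big\}\leq4\mmr(\cP)+6r^2 .
\end{equation}

\begin{corollary}\label{cor:lln}
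Every product model of length $n$ satisfies
\[
\mmr(\cP)\leq w(\cP)\leq64\,\mmr(\cP)+10\sqrt{n\,\mmr(\cP)} .
\]
Hence a sequence of product models $\cP_n$ of length $n$ has regret $o(n)$ if and only if $w(\cP_n)=o(n)$.
\end{corollary}

\begin{proof}
We may assume that $\cP$ is finite. Fix $q\in\cP$, and take $r$ and $c$ as above. Since $d^2\leq2n$, Lemma~\ref{lem:incr}(b) gives $\E\max_p\{G(c(p))-G(q)\}\leq r^2/\lambda+4n\lambda$ for $0<\lambda\leq1/2$. For $\lambda=\min(1/2,r/\sqrt{4n})$, this is at most $4r^2+4r\sqrt n$. Add~\eqref{eq:centers} and let $r^2$ decrease to $6\mmr(\cP)$.
\end{proof}

\subsection{Generic chaining characterization}

The increments of $G$ are controlled by $d$ and by the uniform distance between log-densities,
\[
d_\infty(p,q)=\max_{i\leq n}\|\log(p_i/q_i)\|_\infty\in[0,\infty].
\]
For $l\geq0$, put $\Delta_l=2^{l/2}d+2^ld_\infty$.

\begin{definition}[Chaining functional and positive cost]\label{def:gamma}
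For a finite product model $\cQ$, let
\[
\gamma^*(\cQ)=\inf\Big\{2^k+\max_{q\in\cQ}\sum_{l\geq k}\Delta_l\big(q,v_l(q)\big)\Big\}.
\]
The infimum is over integers $k\geq0$ and maps $v_l$, $l\geq k$, from $\cQ$ to product densities, where $v_l$ takes at most $2^{2^l}$ values.

A \emph{modification} of a finite product model $\cP$ is a map $p\mapsto p'$ from $\cP$ to product densities. We denote its image by $\cP'$, and define its \emph{positive cost} as
\[
\J=\E\max_{p\in\cP}\sum_{i=1}^n\big(G_i(p_i)-G_i(p_i')\big)^+ .
\]
\end{definition}

\begin{theorem}[Majorizing measure theorem for the regret]\label{thm:chaining}
For every finite product model $\cP$,
\[
1+\mmr(\cP)\asymp\inf\big\{\gamma^*(\cP')+\J\big\},
\]
where the infimum is over all modifications of $\cP$. More precisely, there is a modification such that
\begin{equation}\label{eq:precise}
\gamma^*(\cP')+\J+\max_{p\in\cP}\sum_{i=1}^n\|p_i-p_i'\|_1\lesssim1+\mmr(\cP),
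\end{equation}
and such that every element of $\cP'$ is within $d_\infty$-distance $8$ of some element of $\cP$.
\end{theorem}

The proof is given in Section~\ref{sec:proof}. For an infinite model, one takes the supremum of both sides over finite submodels.

The choice $p'=p$ gives a pure chaining bound, of the same kind as those of~\cite{OH99,CL01}. It is often far from sharp, because $d_\infty$ is very sensitive to small probabilities. The theorem says that this defect can always be repaired by changing the model, and that the change can be paid for without using any cancellation. The term $\J$ remains an expectation. Suprema of this positive type are a combinatorial subject in their own right; see Park and Pham~\cite{PP24} for selector and empirical processes.

There is a simple deterministic bound on $\J$. Let
\[
D_\infty(p\|p')=\sum_{i=1}^n\log\|p_i/p_i'\|_\infty
\]
be the smallest $s$ such that $p\leq e^sp'$ almost everywhere. By~\eqref{eq:rules}, $\J\leq\max_pD_\infty(p\|p')$. This bound suffices when no symbol is rare.

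\begin{corollary}\label{cor:geometric}
Let $\cP$ be a finite product model on finite alphabets. Suppose that every factor of every $p\in\cP$ gives probability at least $\delta>0$ to each symbol. Then
\[
1+\mmr(\cP)\lesssim\inf_{p\mapsto p'}\Big\{\gamma^*(\cP')+\max_{p\in\cP}D_\infty(p\|p')\Big\}\lesssim\frac{1+\mmr(\cP)}\delta .
\]
\end{corollary}

\begin{proof}
The first inequality follows from Theorem~\ref{thm:chaining} and the bound on $\J$ above. For the second, take the modification in~\eqref{eq:precise}. Its factors are at least $e^{-8}\delta$, so $D_\infty(p\|p')\leq e^8\delta^{-1}\sum_i\|p_i-p_i'\|_1$.
\end{proof}

\begin{remark}[The problem is one-sided]\label{rem:onesided}
The suprema of $G$ and $-G$ are not comparable. Let $q$ be uniform on $\{0,1\}^n$, and let $p^i$ be obtained from $q$ by setting coordinate $i$ to $0$. Then $G(p^i)-G(q)=\log2-(g_{i,1}-g_{i,0})^+$. The maximum of these variables is at most $\log2$, while their expected minimum is of order $-\log n$ for large $n$. Symmetrization therefore loses too much. This is why only positive parts appear in $\J$.
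\end{remark}

\subsection{Limits of pairwise descriptions}

The regret of a Gaussian model depends only on the distances between its elements~\cite[Theorem~4.1]{Mou25}. This fails for binary experts, whichever divergence one uses.

\begin{proposition}\label{prop:pairwise}
For arbitrarily large $N$, there are product models $\{p^1,\dots,p^N\}$ and $\{q^1,\dots,q^N\}$ on the same cube $\{0,1\}^n$ with the following properties. For all $a,b$, some permutation of the coordinates maps $(p^a,p^b)$ to $(q^a,q^b)$. The first model has regret at most $2$, and the second has regret at least $\log N-1$.
\end{proposition}

\begin{proof}
Let $s=2^m$ with $m\geq1$, and $N=2s-1$. To a set $S$ of $s$ coordinates we associate the product distribution under which $y_i=1$ has probability $1/s$ for $i\in S$, and probability $0$ otherwise.

For the first model, identify $2s$ of the coordinates with $\mathbf F_2^{m+1}$, and use the $N$ affine hyperplanes that do not contain the origin. For the second, use $N$ sets that consist of a common core of size $s/2$ and pairwise disjoint petals of size $s/2$. Take $n$ large enough for both. In each family, two distinct sets meet in exactly $s/2$ points, which gives the permutations.

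In the first model, bounding the maximum coordinate by coordinate gives $e^{\mmr}\leq(1+1/s)^{2s}\leq e^2$. In the second, let $E_a$ be the event that petal $a$ is the only petal containing a $1$. These events are disjoint, and $q^a(E_a)=1-(1-1/s)^{s/2}\geq1/e$. Hence $e^{\mmr}\geq N/e$.
\end{proof}

\begin{remark}[Redundancy and noise correlation]\label{rem:corr}
In the Gaussian case, the regret is also comparable to the larger of the minimax redundancy and the noise correlation $\sup_{q\in\cP}\E_{Y\sim q}\sup_{p\in\cP}\log(p(Y)/q(Y))$; see~\cite[Corollary~4.2]{Mou25}. This does not extend either. For $a\leq n$, let $p^a$ give mass $\eps=n^{-1/2}$ to the $a$-th basis vector of $\{0,1\}^n$ and mass $1-\eps$ to the origin. The uniform mixture shows that the redundancy is at most $\eps\log n$, and the noise correlation is $0$. Yet the regret is $\log(1-\eps+\eps n)\geq\frac12\log n$.
\end{remark}

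\section{Examples}\label{sec:examples}

\subsection{Gaussian models}\label{sec:gaussian}

Let $A\subset\R^n$ be finite, and let $\phi_a$ be the density of $\mathcal N(a,1)$. Split each coordinate into $m$ independent observations with density $\phi_{\theta_i/\sqrt m}$. This embeds $A$ isometrically into $\R^{nm}$, so the regret does not change. The distance between the new densities satisfies
\[
d^2=\sum_{i=1}^n2m\big(1-e^{-(\theta_i-\theta_i')^2/(8m)}\big)\longrightarrow\frac{\|\theta-\theta'\|^2}4\qquad(m\to\infty).
\]
Let $Y\sim\mathcal N(0,1)$ be the point at which $G(\phi_0)$ is attained, and let $D_a=G(\phi_a)-G(\phi_0)$. Then $D_a\geq aY-a^2/2$ and $\E D_a=0$, so $D_a/a\to Y$ in $L^1$ as $a\to0$. By Lemma~\ref{lem:incr}(b), $\E(D_a/a)^2\leq1=\E Y^2$, so the convergence also holds in $L^2$.

Summing over the $nm$ independent coordinates, we see that $G(p^\theta)-G(p^0)$ differs by $o(1)$ in $L^2$ from $\langle\theta,Z\rangle$, where $Z$ is a standard Gaussian vector. The Gumbel width thus converges to the Gaussian width. For a set $A$ of Euclidean radius $r$, Theorem~\ref{thm:sandwich} becomes
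\[
\frac14w_{\mathrm{Gauss}}(A)-\frac{r^2}8\leq\mmr(A)\leq w_{\mathrm{Gauss}}(A).
\]
Up to constants, these are the two inequalities of~\cite{McM91,AHY21} on which~\eqref{eq:gaussian} rests.

\subsection{Binary experts and rare events}

A class of static binary experts is a set $F\subset[0,1]^n$, where $f_i$ is the probability given to $y_i=1$. Write the heights of the lowest points of $\Pi_i$ above $1$ and $0$ as $U_iT_i$ and $(1-U_i)T_i$. Then $U_i$ is uniform on $[0,1]$ and $\E\log T_i=1-\kappa$. Therefore
\[
w(F)=\E\sup_{f\in F}\sum_{i=1}^n\Big[\log\max\Big(\frac{f_i}{U_i},\frac{1-f_i}{1-U_i}\Big)-1\Big].
\]
Up to the centering by $n$, this is the expected worst-case regret, against $F$, of a forecaster who announces uniformly random probabilities. By Theorem~\ref{thm:main}, the local versions of this quantity and the Hellinger entropy of $F$ determine the optimal regret, even when experts approach or reach $0$ and $1$.

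As an illustration, let $\mathcal S$ be any family of subsets of $\{1,\dots,n\}$ of size at most $s$. Let $0<\eps\leq1/2$ and $F=\{\eps\mathbf 1_S:S\in\mathcal S\}$. Put
\[
W=\E\max_{S\in\mathcal S}\sum_{i\in S}\big(\log(\eps/U_i)\big)^+ .
\]
Changing $f_i$ from $0$ to $\eps$ changes $G_i$ by $\log\max(\eps(1-U_i)/U_i,\,1-\eps)$. This lies between $(\log(\eps/U_i))^+-2\eps$ and $(\log(\eps/U_i))^+$. Moreover, $F$ lies within squared distance $2\eps s$ of the zero expert. Theorem~\ref{thm:sandwich} gives
\[
\mmr(F)\leq W\leq4\mmr(F)+6\eps s .
\]
When each expert expects a bounded number of ones, the single positive quantity $W$ thus gives the order of $1+\mmr(F)$. This includes the models of Proposition~\ref{prop:pairwise} and Remark~\ref{rem:corr}.

\section{Proof of Theorem~\ref{thm:chaining}}\label{sec:proof}

We start with the upper bound on the regret. For the lower bound, we construct a majorizing measure on each Hellinger ball, turn it into a modification, and estimate the positive cost of that modification.

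\subsection{Upper bound on the regret}

\begin{lemma}\label{lem:chain}
Let $(q^\theta)$ be a finite family of product densities. For $l\geq k$, let $\theta\mapsto v_l(\theta)$ take at most $2^{2^l}$ values among product densities. Then
\[
\E\max_\theta\big|G(q^\theta)-G(v_k(\theta))\big|\lesssim\max_\theta\sum_{l\geq k}\Delta_l\big(q^\theta,v_l(\theta)\big).
\]
\end{lemma}

\begin{proof}
This is the standard chaining argument. Assume that the right-hand side is finite. Then $G(v_l(\theta))\to G(q^\theta)$ almost surely, by Lemma~\ref{lem:incr}(a). By Lemma~\ref{lem:incr}(a,b) and Bernstein's inequality, there is a universal $C$ such that
\[
\P\big(|G(v)-G(\wt v)|>Ct\Delta_l(v,\wt v)\big)\leq2e^{-t2^l}\qquad(t\geq1).
\]
There are at most $2^{3\cdot2^l}$ pairs $(v_l(\theta),v_{l+1}(\theta))$. So for $t\geq4$, outside an event of probability $\lesssim e^{-t}$, all these pairs at all levels satisfy $|G(v_{l+1})-G(v_l)|\leq Ct\Delta_l(v_l,v_{l+1})$. Also $\Delta_l(v_l,v_{l+1})\leq\Delta_l(q^\theta,v_l)+\Delta_{l+1}(q^\theta,v_{l+1})$. Sum over $l$ and integrate over $t$.
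\end{proof}

Take any modification of $\cP$, and any $k$ and $(v_l)$ as in the definition of $\gamma^*(\cP')$. Partition $\cP$ according to the value of $v_k(p')$. Since $G$ is centered, each part has width at most
\[
\E\max_{p\in\cP}\{G(p)-G(v_k(p'))\}\leq\J+\E\max_{p\in\cP}|G(p')-G(v_k(p'))| .
\]
There are at most $2^{2^k}$ parts. By~\eqref{eq:mixture} and Lemma~\ref{lem:chain}, we conclude that $1+\mmr(\cP)\lesssim\gamma^*(\cP')+\J$.

\subsection{A majorizing measure for the Gumbel process}

We use one deep external result: the theorem of Bednorz and Lata{\l}a~\cite[Theorem~1.1]{BL14}, combined with the majorizing measure theorem~\cite[Theorem~2.10.1]{Tal21}. For a finite set $T\subset\R^n$, let $b(T)=\E\max_{t\in T}\langle\eps,t\rangle$, where $\eps$ is a vector of independent uniform signs. These results provide a map $t\mapsto t'$ from $T$ to $\R^n$ and sets $U_m\subset\R^n$ with $1\leq|U_m|\leq2^{2^m}$ such that
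\begin{equation}\label{eq:BL}
\|t-t'\|_1+\sum_{m\geq0}2^{m/2}\dist(t',U_m)\lesssim b(T)\qquad\text{for all }t\in T,
\end{equation}
where $\dist$ is the Euclidean distance.

For $j\geq0$ and $t,u\in\R^n$, put $\rho_j(t,u)=\sum_i\min(1,4^j(t_i-u_i)^2)$. Its square root is a metric. For a probability measure $\pi$ on $\R^n$, put
\[
\mathcal E_j(t;\pi)=-\log\int e^{-\rho_j(t,u)}\,\pi(\di u).
\]

\begin{lemma}\label{lem:bernoulli}
For every finite $T\subset\R^n$, there is a countably supported probability measure $\pi$ such that $\sum_{j\geq0}2^{-j}\mathcal E_j(t;\pi)\lesssim1+b(T)$ for all $t\in T$.
\end{lemma}

\begin{proof}
Let $\pi$ be the mixture of the uniform measures on the sets $U_m$, with weights $2^{-m-1}$. Each point of $U_m$ has mass at least $\exp(-2^{m+1})$. Fix $t$ and let $e_m=\dist(t',U_m)$. Then
\[
\mathcal E_j(t;\pi)\leq2\rho_j(t,t')+\min_m\{2^{m+1}+2\cdot4^je_m^2\}.
\]
For real $z$ one has $\sum_j2^{-j}\min(1,4^jz^2)\leq4|z|$, so $\sum_j2^{-j}\rho_j(t,t')\leq4\|t-t'\|_1$.

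Let $m(j)$ be the least $m$ such that $4^je_m^2\leq2^m$. The minimum above is at most $4\cdot2^{m(j)}$. If $m(j)=m\geq1$, then $2^{-j}<2^{-(m-1)/2}e_{m-1}$. Grouping the indices $j$ by the value of $m(j)$ gives
\[
\sum_j2^{-j}2^{m(j)}\leq2+4\sum_{m\geq0}2^{m/2}e_m .
\]
We conclude by~\eqref{eq:BL}.
\end{proof}

For product densities $p$ and $\wt p$, define
\[
\varphi_j(p,\wt p)=\sum_{i=1}^n\E\min\big(1,4^j(G_i(p_i)-G_i(\wt p_i))^2\big).
\]
The square root of $\varphi_j$ satisfies the triangle inequality, and $\varphi_j$ is nondecreasing in $j$. By Lemma~\ref{lem:incr}, we have $\varphi_0\leq4d^2$ and
\begin{equation}\label{eq:phi}
\sum_{i=1}^n\int\max(p_i,\wt p_i)\min\big(1,4^j\log^2(p_i/\wt p_i)\big)\leq4\varphi_j(p,\wt p).
\end{equation}
For a probability measure $\pi$ on a finite model $A$, put
\[
I_j(p;\pi)=-\log\sum_{\wt p\in A}\pi(\wt p)\,e^{-\varphi_j(p,\wt p)/5}.
\]

\begin{lemma}\label{lem:mm}
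Every finite product model $A$ carries a probability measure $\pi$ such that
\[
\sum_{j\geq0}2^{-j}I_j(p;\pi)\lesssim1+w(A)\qquad\text{for all }p\in A .
\]
\end{lemma}

\begin{proof}
Fix $q\in A$. Let $X_i(p)=G_i(p_i)-G_i(q_i)$, and let $X(p)\in\R^n$ be the vector with these coordinates. Let $S(p)=\sum_iX_i(p)$. Then $S(q)=0$ and $\E\max_pS(p)=w(A)$.

\emph{Step 1: a conditional bound.} We symmetrize only in part, because of Remark~\ref{rem:onesided}. Let
\[
H=\E_\eps\max_{p\in A}\big\{\langle\eps,X(p)\rangle+S(p)\big\}=2\,\E_\eps\max_{p\in A}\sum_{i:\,\eps_i=1}X_i(p),
\]
where $\E_\eps$ is the expectation over independent uniform signs. The $X_i$ are independent and centered, so Jensen's inequality gives $\E H\leq2w(A)$. Also, $\E S(p)^-=\E S(p)^+\leq w(A)$ for each $p$.

Now fix a realization of $G_1,\dots,G_n$. For each integer $a\geq1$, the set $T_a=\{X(p):S(p)\geq-a\}$ is nonempty and satisfies $b(T_a)\leq H+a$. Let $\pi_a$ be given by Lemma~\ref{lem:bernoulli} for $T_a$, and let $\bar\pi=\sum_a\pi_a/(a(a+1))$. Using the component $a=1+\lfloor S(p)^-\rfloor$, we get
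\begin{equation}\label{eq:quenched}
\sum_j2^{-j}\mathcal E_j(X(p);\bar\pi)\lesssim1+H+S(p)^-\qquad\text{for all }p\in A .
\end{equation}

\emph{Step 2: passing to a deterministic measure.} Let $\nu$ be a deterministic probability measure on $A$. With the realization still fixed, we claim that for each $j$,
\begin{equation}\label{eq:internal}
-\sum_p\nu(p)\log\sum_{\wt p}\nu(\wt p)\,e^{-\rho_j(X(p),X(\wt p))/4}\leq\sum_p\nu(p)\,\mathcal E_j(X(p);\bar\pi).
\end{equation}
Draw $p$ from $\nu$. Given $p$, draw $u$ with density proportional to $e^{-\rho_j(X(p),u)}$ with respect to $\bar\pi$. Given $u$, draw $\wt p$ from the posterior law of $p$, independently of $p$. Write $\mathbf E$ for the expectation over these draws and $\mathrm I$ for mutual information. The right-hand side of~\eqref{eq:internal} equals
\begin{align*}
\mathbf E\,\mathrm{KL}\big(\mathrm{law}(u\mid p)\,\|\,\bar\pi\big)+\mathbf E\rho_j(X(p),u)
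&\geq\mathrm I(p;u)+\mathbf E\rho_j(X(p),u)\\
&\geq\mathrm I(p;\wt p)+\tfrac14\mathbf E\rho_j(X(p),X(\wt p)).
\end{align*}
The last step uses data processing, the triangle inequality, and the fact that $(p,u)$ and $(\wt p,u)$ have the same law. Since $\wt p$ has law $\nu$, the Gibbs variational principle, applied for each value of $p$, gives~\eqref{eq:internal}.

\emph{Step 3: averaging.} A random variable $Z\in[0,1]$ satisfies $\E e^{-Z/4}\leq1-(1-e^{-1/4})\E Z\leq e^{-\E Z/5}$. By independence,
\[
\E e^{-\rho_j(X(p),X(\wt p))/4}\leq e^{-\varphi_j(p,\wt p)/5}.
\]
Combine~\eqref{eq:quenched} and~\eqref{eq:internal}; the resulting inequality no longer involves $\bar\pi$. Take expectations and use the convexity of $-\log$. This gives $\Phi(\nu,\nu)\lesssim1+w(A)$, where
\[
\Phi(\nu,\pi)=\sum_p\nu(p)\sum_j2^{-j}I_j(p;\pi).
\]
The function $\Phi$ is continuous on a product of two simplices, linear in $\nu$ and convex in $\pi$. By the minimax theorem, $\min_\pi\max_\nu\Phi=\max_\nu\min_\pi\Phi\lesssim1+w(A)$.
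\end{proof}

\subsection{Construction of the modification}

Let $m_0\geq1$ be the smallest power of two that exceeds $6\mmr(\cP)$. Thus $m_0\asymp1+\mmr(\cP)$. By Lemma~\ref{lem:entropy}, there is a map $c_0:\cP\to\cP$ that takes at most $e^{m_0}$ values and satisfies $d(p,c_0(p))^2\leq m_0$. We call its fibers \emph{cells}. By Theorem~\ref{thm:sandwich}, each cell has width $\lesssim m_0$.

\paragraph{Centers.}
Fix a cell $A$, and let $\pi$ be given by Lemma~\ref{lem:mm}. For $j\geq1$ and $p\in A$, let $m_j(p)=1+\lfloor I_j(p;\pi)\rfloor$. If $m_j(p)=m$, then
\[
\pi\{\wt p:\varphi_j(p,\wt p)\leq10m\}\geq e^{-m}-e^{-2m}\geq e^{-2m}.
\]
In the set $\{p\in A:m_j(p)=m\}$, choose a maximal subset whose distinct points satisfy $\varphi_j>40m$. The balls just considered around these points are disjoint, so there are at most $e^{2m}$ points. By maximality, each $p$ in the set is close to one of them, which we call $c_j(p)$.

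Doing this in every cell, and writing $m_0(p)=m_0$, we obtain for all $p\in\cP$
\begin{equation}\label{eq:lengths}
\varphi_j(p,c_j(p))\leq40m_j(p)\quad(j\geq0),\qquad\sum_{j\geq0}2^{-j}m_j(p)\lesssim m_0 .
\end{equation}
Let $L_j(p)=m_0+m_1(p)+\dots+m_j(p)$. For an integer $L\geq m_0$, there are $2^{L-m_0}$ finite sequences of positive integers with sum at most $L-m_0$. Hence
\begin{equation}\label{eq:count}
\big|\{(c_0(p),\dots,c_j(p)):p\in\cP,\ j\geq0,\ L_j(p)\leq L\}\big|\leq e^{m_0}\,2^{L-m_0}e^{2(L-m_0)}\leq e^{3L}.
\end{equation}

\paragraph{Stopping the chain.}
Fix $p\in\cP$. We work with one coordinate $i$ and one symbol $x\in\Y_i$ at a time. We write $p$ and $c_j$ for the values at $x$ of the $i$-th factors of $p$ and $c_j(p)$. Define $u_0=c_0$ and
\[
u_{j+1}=\begin{cases}c_{j+1}&\text{if }|\log(c_{a+1}/c_a)|\leq2^{1-a}\text{ for all }a\leq j,\\ u_j&\text{otherwise.}\end{cases}
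\]
Then $|\log(u_{j+1}/u_j)|\leq2^{1-j}$. So $u_j$ has a limit $u_\infty$, and $|\log(u_\infty/u_j)|\leq2^{2-j}$. All the $u_j$, and $u_\infty$, are within a factor $e^4$ of $c_0$.

Let $p'$ be the product density whose $i$-th factor is $u_\infty/\int u_\infty$. Define $p^{(j)}$ from $u_j$ in the same way. The density $p^{(j)}$ depends only on $(c_0(p),\dots,c_j(p))$, and $p^{(0)}=c_0(p)$. We have
\begin{equation}\label{eq:dinf}
d_\infty(p',p^{(j)})\leq2^{3-j}.
\end{equation}
For $j=0$, this is the last assertion of Theorem~\ref{thm:chaining}.

Wherever $u_{a+1}\neq u_a$, we have $u_a=c_a$, $u_{a+1}=c_{a+1}$ and $|\log(c_{a+1}/c_a)|\leq2^{1-a}$. For positive numbers, $(\sqrt s-\sqrt t)^2\leq\frac14\max(s,t)\log^2(s/t)$. By~\eqref{eq:phi}, the triangle inequality and~\eqref{eq:lengths}, it follows that
\[
\sum_ih^2(u_{a+1},u_a)\leq4^{1-a}\varphi_a\big(c_a(p),c_{a+1}(p)\big)\lesssim4^{-a}L_{a+1}(p).
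\]
All integrals $\int u_a$ are at least $e^{-4}$, so normalization multiplies Hellinger distances by at most $2e^2$. Therefore
\begin{equation}\label{eq:d2}
d(p',p^{(j)})\lesssim\sum_{a\geq j}2^{-a}\sqrt{L_{a+1}(p)} .
\end{equation}

\paragraph{The chaining functional.}
Define $k$ by $2^k=8m_0$. For $l\geq k$, let $j_l(p)$ be the largest $j$ such that $L_j(p)\leq2^l/8$, and let $v_l(p)=p^{(j_l(p))}$. Then $v_k=c_0$. By~\eqref{eq:count}, $v_l$ takes at most $\exp(3\cdot2^l/8)\leq2^{2^l}$ values. Moreover, $j_l(p)\leq a$ if and only if $2^l<8L_{a+1}(p)$. Using~\eqref{eq:dinf} and~\eqref{eq:d2}, and exchanging the sums, we get
\begin{equation}\label{eq:gammabound}
\sum_{l\geq k}\Delta_l(p',v_l(p))\lesssim\sum_{a\geq0}2^{-a}\sum_{l:\,2^l<8L_{a+1}(p)}\Big(2^{l/2}\sqrt{L_{a+1}(p)}+2^l\Big)\lesssim\sum_{a\geq0}2^{-a}L_{a+1}(p)\lesssim m_0 .
\end{equation}
The last step follows from~\eqref{eq:lengths}. Choosing one preimage for each element of $\cP'$, we conclude that $\gamma^*(\cP')\lesssim m_0$.

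\paragraph{The mass that is moved.}
For each $i$ and $x$, let $\tau$ be the first $j\geq0$ such that $|\log(c_j/p)|>2^{-j}$. There are three cases.
\begin{itemize}
\item If $\tau=\infty$, the chain never stops, and $u_\infty=p$.
\item If $\tau=j\geq1$, then $u_{j-1}=c_{j-1}$. So $|\log(u_\infty/p)|\leq2^{3-j}+2^{1-j}\leq5$, and $|u_\infty-p|\lesssim2^{-j}p$.
\item If $\tau=0$, then $|u_\infty-p|\leq e^4\max(p,c_0)$.
\end{itemize}
By~\eqref{eq:phi} and~\eqref{eq:lengths}, $\sum_i\int_{\{\tau=j\}}\max(p,c_j)\leq160m_j(p)$. Normalizing $u_\infty$ at most doubles its $L^1$ distance to $p_i$. Hence
\begin{equation}\label{eq:l1}
\sum_{i=1}^n\|p_i-p_i'\|_1\lesssim\sum_{j\geq0}2^{-j}m_j(p)\lesssim m_0 .
\end{equation}

\subsection{Bounding the positive cost}

It remains to show that $\J\lesssim m_0$. The next lemma says that negative terms of small total mean cannot hide a large positive part. Its proof is an additive version of that of Lemma~\ref{lem:onestep}.

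\begin{lemma}\label{lem:positive}
Let $V_1,\dots,V_n$ be independent centered integrable processes indexed by a finite set. Then
\[
\E\max_\theta\sum_iV_i(\theta)^+\leq2\,\E\max_\theta\sum_iV_i(\theta)+2\max_\theta\sum_i\E V_i(\theta)^- .
\]
\end{lemma}

\begin{proof}
We first show that, for one centered process $V$ and real numbers $a_\theta$,
\begin{equation}\label{eq:additive}
\E\max_\theta\big\{a_\theta+\tfrac12V(\theta)^+-\E V(\theta)^-\big\}\leq\E\max_\theta\{a_\theta+V(\theta)\}.
\end{equation}
Put $b_\theta=a_\theta-\E V(\theta)^-$. After a translation, we may assume that $\max_\theta b_\theta=b_{\theta_0}=0$. Let $M=\max_\theta\{b_\theta+V(\theta)\}$. Since $b_\theta\leq0$, we have $b_\theta+\frac12V(\theta)^+\leq\frac12M^+$. Since $M\geq V(\theta_0)$, we have $M^-\leq V(\theta_0)^-$. So the left-hand side of~\eqref{eq:additive} is at most $\frac12\E M+\frac12\E V(\theta_0)^-$. The right-hand side is at least $\E M$, and also at least $a_{\theta_0}=\E V(\theta_0)^-$. This proves~\eqref{eq:additive}.

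Apply~\eqref{eq:additive} to each coordinate in turn, conditionally on the others. This gives
\[
\E\max_\theta\sum_i\big\{\tfrac12V_i(\theta)^+-\E V_i(\theta)^-\big\}\leq\E\max_\theta\sum_iV_i(\theta),
\]
and the lemma follows.
\end{proof}

Take $V_i(p)=G_i(p_i)-G_i(p_i')$. By Lemma~\ref{lem:incr}(a) and~\eqref{eq:l1}, $\sum_i\E V_i(p)^-\lesssim m_0$ for every $p$. Next, since $v_k=c_0$,
\[
\E\max_p\sum_iV_i(p)\leq\E\max_p\{G(p)-G(c_0(p))\}+\E\max_p|G(p')-G(v_k(p))| .
\]
The first term is $\lesssim m_0$ by~\eqref{eq:centers}. The second is $\lesssim m_0$ by Lemma~\ref{lem:chain} and~\eqref{eq:gammabound}. Lemma~\ref{lem:positive} now gives $\J\lesssim m_0$. Together with $\gamma^*(\cP')\lesssim m_0$ and~\eqref{eq:l1}, this proves~\eqref{eq:precise} and completes the proof of Theorem~\ref{thm:chaining}. \qed

\end{document}
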